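\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ORD}{{\rm ORD}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\Col}{\mathop{\rm Col}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\restrict}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{Killing Extendible, Huge and Reflecting Cardinals Softly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq 1$, I give a class forcing that preserves every $n$-extendible cardinal and leaves no $(n+1)$-extendible cardinal. The same construction separates $I_3$ from $I_2$ and, under $\GCH$, $n$-huge from $(n+1)$-huge cardinals and superstrong from $1$-extendible cardinals.

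I also give a class forcing that preserves every $\Sigma_n$-reflecting cardinal and leaves no $\Sigma_{n+1}$-reflecting cardinal. For $n\geq 3$, set forcing cannot in general do this, even at a single cardinal. These results answer two questions of Carmody.
\end{abstract}

\maketitle

\section{Introduction and Background}

Destroying a large cardinal by forcing is easy. It is more delicate to remove one degree of its strength and keep the degree just below. Carmody \cite{Carmody} calls this killing the cardinal \emph{softly}. The following are Questions 2, 3 and 4 in her list of open questions, with the second spelled out.

\begin{question}\label{qreflecting}
If $\kappa$ is $\Sigma_{n+1}$-reflecting, is there a forcing extension in which $\kappa$ is $\Sigma_n$-reflecting but not $\Sigma_{n+1}$-reflecting?
\end{question}

\begin{question}\label{qextendible}
If $\kappa$ is $(n+1)$-extendible, is there a forcing extension in which $\kappa$ is $n$-extendible but not $(n+1)$-extendible?
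\end{question}

\begin{question}\label{qgeneral}
Can every large cardinal degree be killed softly?
\end{question}

Here is a short account of earlier work. Carmody \cite{Carmody,CarmodyMitchell} softly kills degrees of inaccessibility and Mahloness, Mitchell rank, and Mitchell rank for supercompactness. She lowers Mitchell ranks by an Easton support iteration that shoots clubs avoiding the cardinals of high rank. At the level of superstrong cardinals and above, the embeddings are much more fragile. Bagaria, Hamkins, Tsaprounis and Usuba \cite{BHTU} showed that after any nontrivial ${<}\kappa$-strategically closed forcing in $V_\theta$, the cardinal $\kappa$ is not superstrong, $1$-extendible or huge with target above $\theta$. On the positive side, there are preservation theorems for suitable iterations. See Hamkins \cite{HamkinsFragile} for rank-into-rank embeddings, Friedman \cite{Friedman} for superstrong cardinals, Tsaprounis \cite{Tsaprounis} for extendible cardinals, and Bagaria and Poveda \cite{BagariaPoveda} for $C^{(n)}$-extendible cardinals.

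In Section \ref{sectionembeddings}, I answer Question \ref{qextendible} positively, for all cardinals at once. The forcing is a club shooting iteration of Carmody's kind, but the set avoided at stage $\alpha$ is computed in the $V_\alpha$ of the extension. This produces a dichotomy. Either the target of the given embedding already sees a new witness that $\kappa$ is large, or there is a master condition for the given embedding. The argument applies to three other families of cardinals as well. Question \ref{qgeneral} is not a formal statement, and I answer it only for the families treated here.

In Section \ref{sectionreflecting}, I answer Question \ref{qreflecting} positively, again for all cardinals at once. There the method is to code a club class in such a way that $\Sigma_{n+1}$ formulas can read it and $\Sigma_n$ formulas cannot.

\section{Preliminaries}

\subsection{Lifting Embeddings}

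The first three lemmas are standard; see \cite{Cummings}, which also covers the facts about Easton support iterations used below. In them, $M$ and $N$ are transitive models of $\ZFC$.

\begin{lemma}\label{lift}
Let $j:N\to M$ be elementary, let $G$ be $N$-generic for $\P$, and let $H$ be $M$-generic for $j(\P)$. If $j"G\subseteq H$, then $j$ lifts to $j:N[G]\to M[H]$.
\end{lemma}

\begin{lemma}\label{closure}
If $M$ is an inner model closed under $\rho$-sequences, $\P\in M$ is $\rho^+$-c.c.\ and $G$ is $V$-generic for $\P$, then $M[G]$ is closed under $\rho$-sequences in $V[G]$.
\end{lemma}

\begin{lemma}\label{transfer}
Let $j:N\to M$ be elementary, and suppose that
$$M=\{j(f)(a)\mid f\in N,\ \dom(f)=I,\ a\in j(I)\}.$$
Then every lift of $j$ has the same property. If $G$ is $N$-generic for a forcing that is ${\leq}|I|$-distributive in $N$, then $j"G$ generates an $M$-generic filter, and so $j$ lifts to $N[G]$.
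\end{lemma}

Fix a definable \emph{flat} pairing function, meaning that for infinite $\beta$ one has $\langle x,y\rangle\in V_\beta$ if and only if $x,y\in V_\beta$. Take it to be the usual pairing on $V_\omega$. Forcing names will be built with these pairs.

\begin{lemma}\label{ranklift}
Let $1\leq\eta<\kappa$, and let $j:V_{\kappa+\eta}\to V_{\lambda+\eta}$ be elementary with critical point $\kappa$ and $j(\kappa)=\lambda$. Let $\R\subseteq V_\kappa$ be a poset, and let $g\subseteq\R$ and $h\subseteq j(\R)$ be $V$-generic with $j"g\subseteq h$. Suppose that each element of $V[g]_\kappa$ has a name in $V_\kappa$, and each element of $V[h]_\lambda$ has a name in $V_\lambda$. Then $j$ extends to an elementary embedding of $V[g]_{\kappa+\eta}$ into $V[h]_{\lambda+\eta}$.
\end{lemma}

\begin{proof}
By induction on $\xi$, the set $V[g]_{\kappa+\xi}$ consists of the values of the names in $V_{\kappa+\xi}$. For the successor step, a subset of $V[g]_{\kappa+\xi}$ has a name made of pairs $\langle\sigma,p\rangle$ with $\sigma\in V_{\kappa+\xi}$, and such a name is a subset of $V_{\kappa+\xi}$. The same holds for $h$ and $\lambda$.

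For $\xi<\eta$, the atomic forcing relation on names in $V_{\kappa+\xi}$ is an element of $V_{\kappa+\eta}$, and it is the unique set satisfying the usual recursion. If $\eta$ is a successor, finitely many further applications of the recursive clauses define the relation on the names of top rank. So for each formula $\psi$, the relation ``$p$ forces that $\psi(\vec\tau)$ holds in $V[\dot g]_{\kappa+\eta}$'' is definable over $V_{\kappa+\eta}$ from $\R$. The same definition works over $V_{\lambda+\eta}$ for $j(\R)$. Since $j"g\subseteq h$, the map $\tau^g\mapsto j(\tau)^h$ is well defined and elementary.
\end{proof}

\subsection{Complexity and the Ground Model}\label{sectioncomplexity}

Every $\Sigma_2$ formula is equivalent in $\ZFC$ to one of the form $\exists\theta\,(V_\theta\models\psi(\vec x))$, and conversely. I will always write $\Sigma_2$ formulas in this way. For $k\geq 2$, a $\Pi_k$ formula is the negation of a $\Sigma_k$ formula, and a $\Sigma_{k+1}$ formula has the form $\exists y\,\chi$ with $\chi$ a $\Pi_k$ formula.

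For $n\geq1$, the class $C^{(n)}=\{\alpha\mid V_\alpha\prec_{\Sigma_n}V\}$ is a $\Pi_n$-definable club class, and $C^{(1)}$ is the class of $\beth$-fixed points \cite{Bagaria}. A cardinal is \emph{$\Sigma_n$-reflecting} if it is inaccessible and lies in $C^{(n)}$.

The next lemma is a form of the Laver--Woodin ground model definability theorem.

\begin{lemma}\label{ground}
Suppose that $V[G]\models\ZFC$ is an extension by a set or class iteration that adds a Cohen real and then continues with ${\leq}\omega_1$-closed forcing, and that each set is added by an initial segment. Then the relation ``$x=(V_\beta)^V$'' is $\Sigma_2$-definable in $V[G]$ from $r=P(\omega_1)^V$. Hence for $k\geq2$, the relativization to $V$ of a $\Sigma_k$ formula is $\Sigma_k$ in $V[G]$, with parameter $r$.
\end{lemma}

\begin{proof}
The extension preserves $\omega_1$ and $\omega_2$, and it has the $\omega_1$-approximation and cover properties by \cite{HamkinsApprox}. Let $\theta$ be a $\beth$-fixed point of cofinality greater than $\omega_1$ in $V[G]$. By Hamkins's uniqueness theorem (see \cite{Laver,Reitz}), $V_\theta$ is the only transitive model of Reitz's theory $\ZFC_{\omega_1}$ that has height $\theta$, has those two properties in $V[G]_\theta$, computes $\omega_2$ correctly, and has $r$ as its power set of $\omega_1$. So $x=(V_\beta)^V$ if and only if there are such a $\theta>\beta$ and such a model whose $\beta$th level is $x$. This is $\Sigma_2$. The last assertion follows by induction on $k$ from the normal forms above.
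\end{proof}

\section{Extendible, Huge and Rank-into-Rank Cardinals}\label{sectionembeddings}

Say that a property $\varphi$ is \emph{reflected} at an inaccessible cardinal $\kappa$ if the set $\{\alpha<\kappa\mid V_\kappa\models\varphi(\alpha)\}$ is stationary.

\begin{theorem}\label{mainembeddings}
Let $\varphi$ and $\varphi^+$ be one of the following pairs of properties.
\begin{enumerate}
\item $\eta$-extendible and $(\eta+1)$-extendible, where $\eta\geq1$ is a fixed ordinal and only cardinals above $\eta$ are considered.
\item $I_3$ and $I_2$.
\item $n$-huge and $(n+1)$-huge, where $1\leq n<\omega$.
\item Superstrong and $1$-extendible.
\end{enumerate}
In cases $(3)$ and $(4)$, assume $\GCH$. Then there is a class forcing extension in which every cardinal that has $\varphi$ in $V$ still has $\varphi$, the property $\varphi$ is reflected nowhere, and no cardinal has $\varphi^+$.
\end{theorem}

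Case (1) with $\eta=n$ answers Question \ref{qextendible}. In cases (2)--(4), put $\eta=0$.

\subsection{Preliminaries for the Proof of Theorem \ref{mainembeddings}}

For an embedding $j$ with critical point $\kappa$, write $\kappa_0=\kappa$ and $\kappa_{i+1}=j(\kappa_i)$ whenever this is defined. The four properties $\varphi(\kappa)$ assert that there is an elementary $j$ with critical point $\kappa$ of the following kinds.
\begin{enumerate}
\item $j:V_{\kappa+\eta}\to V_{\lambda+\eta}$, where $\lambda=\kappa_1$.
\item $j:V_\lambda\to V_\lambda$, where $\lambda=\sup_i\kappa_i$.
\item $j:V\to M$ with $M^\lambda\subseteq M$, where $\lambda=\kappa_n$.
\item $j:V\to M$ with $V_\lambda\subseteq M$, where $\lambda=\kappa_1$.
\end{enumerate}
The property $I_2(\kappa)$ asks for $j:V\to M$ with $V_\lambda\subseteq M$, where $\lambda=\sup_i\kappa_i$.

In each case $\varphi(\kappa)$ has a set witness: the embedding itself, an ultrafilter or an extender \cite{Kanamori}. I call $\lambda$ the \emph{height} of the witness. The structure $V_{\lambda+\lambda}$ decides correctly whether there is a witness of height at most $\lambda$. In particular, if some $V_\theta\models\ZFC$ satisfies $\varphi(\kappa)$, then $\varphi(\kappa)$ is true.

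The arguments for the next lemma are classical (compare \cite[\S\S23, 24, 26]{Kanamori}). I include them because the reflected witnesses must lie in $V_\kappa$.

\begin{lemma}\label{reflection}
If $\varphi^+(\kappa)$ holds, then $\varphi$ is reflected at $\kappa$.
\end{lemma}

\begin{proof}
Let $j$ witness $\varphi^+(\kappa)$, and let $U$ be the normal measure on $\kappa$ derived from $j$. It suffices to show that $V_\kappa\models\varphi(\alpha)$ for $U$-almost all $\alpha$.

In cases (1) and (4) we have $j:V_{\kappa+\eta+1}\to V_{\kappa_1+\eta+1}$. In case (1), let $R(\alpha,\beta)$ say that $\alpha$ is $\eta$-extendible with target $\beta$. In case (4), let it say that $\beta$ is inaccessible and there is an elementary $e:V_{\alpha+1}\to N$ with critical point $\alpha$ and $e(\alpha)=\beta$, where $V_\beta\subseteq N\subseteq V_{\beta+1}$ and $|N|=\beta$. The extender derived from such an $e$, with seeds in $V_\beta$, witnesses that $\alpha$ is superstrong. Its ultrapower is well founded because $V_\beta$ is closed under $\omega$-sequences.

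In both cases a witness to $R(\alpha,\beta)$ is coded by a subset of $V_{\beta+\eta}$, so one formula expresses $R(\alpha,\beta)$ in every $V_\theta$ with $\theta>\beta+\eta$. A restriction of $j$ witnesses $R(\kappa,\kappa_1)$; in case (4), take $N$ to be a hull of $V_{\kappa_1}$ and the range of $j$. Hence $R(\alpha,\kappa)$ holds for $U$-almost all $\alpha$. For each such $\alpha$ we have $\kappa\in j(\{\beta<\kappa\mid R(\alpha,\beta)\})$. So $R(\alpha,\beta)$ holds for some $\beta<\kappa$, and $V_\kappa\models\varphi(\alpha)$.

In cases (2) and (3) it is enough to show that $V_{\kappa_1}\models\varphi(\kappa)$. In case (3), applying $j$ repeatedly to $V_{\kappa_0}\prec V_{\kappa_1}$ gives $V_{\kappa_1}\prec V_{\kappa_{n+1}}$, and $V_{\kappa_{n+1}}$ contains the $n$-hugeness ultrafilter derived from $j$.

In case (2) we similarly have $V_{\kappa_1}\prec V_\lambda$. Let $T$ be the tree of finite sequences $e_0\subseteq\dots\subseteq e_m$ of elementary maps $e_i:V_{\beta_i}\to V_{\beta_{i+1}}$ such that $\kappa=\beta_0<\beta_1<\dots<\lambda$, $V_{\beta_i}\prec V_{\beta_{i+1}}$, $e_0$ is the identity, and $e_{i+1}(\beta_i)=\beta_{i+1}$. The union of any infinite branch witnesses $I_3(\kappa)$, and $j$ provides a branch. We may take $j$ to be an extender embedding. Its $\omega$th iterate $M_\omega$ is well founded, contains $V_\lambda$, and has $\lambda$ as the image of $\kappa$. By absoluteness, $T$ has a branch in $M_\omega$. This branch is bounded in $\lambda$, since $\lambda$ is regular in $M_\omega$. Thus $V_\lambda\models I_3(\kappa)$.
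\end{proof}

\subsection{The Forcing}

Let $\P$ be the Easton support iteration of length $\ORD$ that is trivial except at the Mahlo cardinals $\alpha>\eta$ of $V$. At such a stage, work in $V[G_\alpha]$ and put
$$S_\alpha=\{\beta<\alpha\mid \beta\text{ is inaccessible and }V[G_\alpha]_\alpha\models\varphi(\beta)\}.$$
The stage $\alpha$ forcing $\Q_\alpha$ consists of the closed bounded subsets of $\alpha$ disjoint from $S_\alpha$, ordered by end extension. Write $C_\alpha$ for the generic club.

For Mahlo $\alpha$, the forcing $\P_\alpha$ is $\alpha$-c.c. So every name for a condition in $\Q_\alpha$ is equivalent to a name in $V_\alpha$, and I use only such names. Regarding a condition in $\P_{\alpha+1}$ as a pair $(p,\dot c)$, where $p$ is restricted to its support, we have $\P_{\alpha+1}\subseteq V_\alpha$. This poset is definable over $V_{\alpha+1}$ from $\eta$, uniformly in $\alpha$. I use interval notation for quotients of the iteration.

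\begin{lemma}\label{tail}
Let $\rho$ be an infinite cardinal and let $\gamma>\rho$. In $V[G_{\rho+1}]$, let $D_\rho$ be the set of $p\in\P_{(\rho,\gamma)}$ such that for every $\alpha$ in the support of $p$ it is forced that $\max p(\alpha)>\rho$. Then $D_\rho$ is dense and ${\leq}\rho$-directed closed.
\end{lemma}

\begin{proof}
For density, add a large enough successor ordinal at each coordinate of the support.

Given a directed subset of $D_\rho$ of size at most $\rho$, build a lower bound by recursion on the union of the supports. This union is an Easton set, since it lies above $\rho$. At coordinate $\alpha$, the part of the lower bound already built forces that the given conditions form a chain. If this chain has no longest member, the supremum of its union exceeds $\rho$ and has cofinality at most $\rho$, so it is not in $S_\alpha$. Thus the closure of the union is a condition.
\end{proof}

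By the usual arguments, Lemma \ref{tail} implies that $\P$ preserves $\ZFC$. Let $G$ be $V$-generic for $\P$. The proof also shows that $\Q_\alpha$ is ${<}\alpha$-distributive. So for Mahlo $\alpha$,
$$V[G]_\alpha=V[G_\alpha]_\alpha=V_\alpha[G_\alpha].$$
Moreover, for every infinite cardinal $\lambda$, the stages after $\lambda$ add no sets of rank below $\lambda+\lambda$.

The master conditions constructed below need not belong to $G$, and the next lemma makes this harmless. It is an instance of the cone homogeneity of iterations studied by Dobrinen and Friedman \cite{DobrinenFriedman}. Homogeneity is used to place a prescribed condition in the generic by Brooke-Taylor and Friedman \cite{BrookeTaylorFriedman} and by Cody \cite[Section 2.2 and Chapter 3]{Cody}.

\begin{lemma}\label{homogeneous}
If some condition in $\P_\gamma$ forces a statement with parameters in $V$, then every condition forces it.
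\end{lemma}

\begin{proof}
Given $p,q\in\P_\gamma$, I build $p'\leq p$ and $q'\leq q$ whose cones are isomorphic, after equivalent conditions are identified. Both will have as support the union $X$ of the supports of $p$ and $q$.

Suppose that $\pi_\alpha$ is an isomorphism from the cone below $p'\restrict\alpha$ to the cone below $q'\restrict\alpha$. A generic filter and its $\pi_\alpha$-image give the same extension, and $\Q_\alpha$ is defined in that extension from $\alpha$ and $\eta$. So $\pi_\alpha$ sends names for conditions in $\Q_\alpha$ to such names. If $\alpha\notin X$, extend $\pi_\alpha$ just by translating names. If $\alpha\in X$, choose names $\dot c$ and $\dot d$ for end extensions of $p(\alpha)$ and $\pi_\alpha^{-1}(q(\alpha))$ with the same maximum. Put $p'(\alpha)=\dot c$ and $q'(\alpha)=\pi_\alpha(\dot d)$. The map $e\mapsto d\cup(e\setminus c)$ is an isomorphism between the cones of $\Q_\alpha$ below $c$ and $d$. Compose it with the translation of names to obtain $\pi_{\alpha+1}$.

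These maps preserve supports, so at limit stages they combine coordinatewise to an isomorphism. It follows that $p$ and $q$ cannot force contradictory statements about elements of $V$.
\end{proof}

\subsection{Master Conditions}

The master condition is built one block of the critical sequence at a time, as in \cite{HamkinsFragile} and \cite[Chapter 5]{Cody}. Only the first block needs a hypothesis.

\begin{lemma}\label{master}
Let $j$ witness $\varphi(\kappa)$ in case $(1)$, $(2)$ or $(3)$, with height $\lambda$, and let $m$ be $1$, $\omega$ or $n$ respectively. Suppose that $\P_{\kappa_1}$ forces $\kappa\notin S_{\kappa_1}$. Then some $q\in\P_{\lambda+1}$ forces that $j"G_{\kappa_i+1}\subseteq G_{\kappa_{i+1}+1}$ for all $i<m$.
\end{lemma}

\begin{proof}
For $i<m$, the target of $j$ includes $V_{\kappa_{i+1}+1}$. So $\kappa_{i+1}$ is Mahlo and $j(\P_{\kappa_i+1})=\P_{\kappa_{i+1}+1}$.

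Consider $(p,\dot c)\in G_{\kappa+1}$. This pair lies in $V_\kappa$ and is fixed by $j$. As an element of $\P_{\kappa_1+1}$, it agrees with $p$ below $\kappa$, is trivial on $[\kappa,\kappa_1)$, and has $\dot c$ at coordinate $\kappa_1$. The value of $\dot c$ is an initial segment of $C_\kappa$, and by elementarity it is a condition in $\Q_{\kappa_1}$. Hence $C_\kappa\cap S_{\kappa_1}=\emptyset$. By hypothesis, $C_\kappa\cup\{\kappa\}$ is then a condition in $\Q_{\kappa_1}$. Let $q$ be trivial below $\kappa_1$, and let $q(\kappa_1)$ name this condition. This takes care of $i=0$.

Now let $1\leq i<m$, and suppose that $q\restrict(\kappa_i+1)$ has been defined and lies in $G_{\kappa_i+1}$. In $V[G_{\kappa_i+1}]$, lift $j$ so that it sends $G_{\kappa_{i-1}+1}$ to $G_{\kappa_i+1}$. The lift sends the block $\B_i=\P_{(\kappa_{i-1},\kappa_i]}$ to $\B_{i+1}$, and its dense set $D_{\kappa_{i-1}}$ to $D_{\kappa_i}$. Let $g$ be the generic filter on $\B_i$. Then $j"(g\cap D_{\kappa_{i-1}})$ is a directed subset of $D_{\kappa_i}$ of size at most $\kappa_i$. By Lemma \ref{tail} it has a lower bound, and this bound lies below all of $j"g$. Let $q\restrict(\kappa_i,\kappa_{i+1}]$ name such a bound.

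If $m=\omega$, the iteration takes an inverse limit at $\lambda$, so the blocks together form a condition.
\end{proof}

\subsection{Proof of Theorem \ref{mainembeddings}}

In $V[G]$, the club $C_\alpha$ shows that $\varphi$ is not reflected at $\alpha$, whenever $\alpha>\eta$ is Mahlo in $V$. It is not reflected at other cardinals either, since $\varphi$ holds only of inaccessible cardinals above $\eta$. By Lemma \ref{reflection}, applied in $V[G]$, no cardinal has $\varphi^+$.

Now let $j$ witness $\varphi(\kappa)$ in $V$, with height $\lambda$. In case (4), choose $j$ as described under that case below. The stages after $\lambda$ do not change $V_{\lambda+\lambda}$. So by Lemma \ref{homogeneous}, it suffices to find one condition in $\P_{\lambda+1}$ forcing that $\varphi(\kappa)$ has a witness of height at most $\lambda$.

If some condition in $\P_{\kappa_1}$ forces that $V[\dot G_{\kappa_1}]_{\kappa_1}\models\varphi(\kappa)$, we are done, because later stages do not change this structure. So assume from now on that
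\begin{equation}\tag{$*$}
\P_{\kappa_1}\text{ forces that }V[\dot G_{\kappa_1}]_{\kappa_1}\models\neg\varphi(\kappa).
\end{equation}
For the rest of the proof, $G$ denotes a $V$-generic filter for $\P_{\lambda+1}$. In cases (1)--(3), assume that it contains the condition $q$ of Lemma \ref{master}.

\subsubsection*{Lifting an $\eta$-extendibility embedding}

By Lemma \ref{ranklift}, $j$ extends in $V[G]$ to an elementary embedding of $V[G_{\kappa+1}]_{\kappa+\eta}$ into $V[G]_{\lambda+\eta}$. The stages after $\kappa$ add no sets of rank below $\kappa+\eta$, so the domain is $V[G]_{\kappa+\eta}$. Thus $\kappa$ is $\eta$-extendible in $V[G]$.

\subsubsection*{Lifting an $I_3$ embedding}

Put $W=V[G]_\lambda$. By Lemma \ref{tail}, $W=\bigcup_iV_\lambda[G_{\kappa_i+1}]$. For each $i$, the embedding $j$ lifts to a map $V_\lambda[G_{\kappa_i+1}]\to V_\lambda[G_{\kappa_{i+1}+1}]$. These lifts extend one another. Their union $j^*:W\to W$ maps each $W_{\kappa_i}$ elementarily into $W_{\kappa_{i+1}}$.

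Since $j^*$ is the identity on $W_{\kappa_0}$, we have $W_{\kappa_0}\prec W_{\kappa_1}$. Applying the lifts repeatedly gives $W_{\kappa_i}\prec W_{\kappa_{i+1}}$ for all $i$. Hence each $W_{\kappa_i}$ is elementary in $W$, and $j^*$ is elementary. Thus $I_3(\kappa)$ holds in $V[G]$.

\subsubsection*{Lifting an $n$-hugeness embedding}

We may assume that $j:V\to M$ is the ultrapower by an ultrafilter on the set of subsets of $\lambda$ of order type $\kappa_{n-1}$. This set has size $\lambda$. By Lemma \ref{master}, $j$ lifts to $j:V[G_{\kappa_{n-1}+1}]\to M[G]$. By Lemma \ref{closure}, $M[G]$ is closed under $\lambda$-sequences in $V[G]$.

It remains to lift through the last block $\B_n$. Let $g$ be its generic filter. The dense subset $D=j(D_{\kappa_{n-1}})$ of $j(\B_n)$ is ${\leq}\lambda$-directed closed in $M[G]$, and hence in $V[G]$. So some $r\in D$ lies below $j"g$. By $\GCH$, the number of dense subsets of $j(\B_n)$ in $M[G]$ is at most
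$$|j(\lambda^+)|\leq(\lambda^+)^\lambda=\lambda^+.$$
In $V[G]$, build a descending $\lambda^+$-sequence in $D$ that starts at $r$ and generates an $M[G]$-generic filter $H$. Then $j$ lifts to $j:V[G]\to M[G][H]$ inside $V[G]$. The target contains every $\lambda$-sequence of ordinals of $V[G]$, so it is closed under $\lambda$-sequences. Thus $\kappa$ is $n$-huge in $V[G]$.

\subsubsection*{Lifting a superstrongness embedding}

This argument follows the pattern of \cite{Friedman}. First I choose $j$. Given any superstrongness embedding $i$, let $\lambda=\sup\{i(f)(\kappa)\mid f:\kappa\to\kappa\}$. Any $\kappa$ functions from $\kappa$ to $\kappa$ are eventually dominated by one function, and $2^\kappa=\kappa^+$. So $\cf(\lambda)=\kappa^+$. If $f:V_\kappa\to\kappa$, $g:\kappa\to\kappa$ and $a\in V_{i(g)(\kappa)}$, then $i(f)(a)\leq i(h)(\kappa)$, where $h(\alpha)=\sup f"V_{g(\alpha)}$. Hence the extender derived from $i$ with seeds in $V_\lambda$ gives an embedding $j:V\to M$ with $j(\kappa)=\lambda$, $V_\lambda\subseteq M$ and
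$$M=\{j(f)(a)\mid f:V_\kappa\to V,\ a\in V_\lambda\}.$$
Since $\cf(\lambda)>\kappa$, the model $M$ is closed under $\kappa$-sequences. Note that $\lambda$ is singular in $V$, so $\P$ is trivial at stage $\lambda$.

The poset $j(\P_\kappa)$ is the direct limit of the $\P_\beta$ for $\beta<\lambda$, and it is $\lambda$-c.c.\ in $M$. So each of its maximal antichains in $M$ is a maximal antichain of some $\P_\beta$. It follows that $G'=G\cap j(\P_\kappa)$ is $M$-generic, and $j$ lifts to $j:V[G_\kappa]\to M[G']$. By Lemmas \ref{closure} and \ref{tail}, $M[G']_\lambda=V[G]_\lambda$ and $M[G']$ is closed under $\kappa$-sequences in $V[G]$. By $(*)$, the set $C_\kappa\cup\{\kappa,\kappa+1\}$ is a condition in $j(\Q_\kappa)$. Below this condition, $j(\Q_\kappa)$ is ${\leq}\kappa$-closed.

In $V[G_\kappa]$ there are at most $\kappa^+$ functions $f$ from $V_\kappa$ to the dense open subsets of $\Q_\kappa$. For each such $f$ and each $\beta<\lambda$, the set $\bigcap_{a\in V_\beta}j(f)(a)$ is dense in $j(\Q_\kappa)$, by ${<}\lambda$-distributivity in $M[G']$. Letting $\beta$ range over a cofinal set of size $\kappa^+$, we obtain at most $\kappa^+$ dense sets. Every dense open set in $M[G']$ includes one of them. So in $V[G]$ we can build an $M[G']$-generic filter $H$ containing $C_\kappa\cup\{\kappa,\kappa+1\}$.

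Now $j$ lifts to $j:V[G_{\kappa+1}]\to M[G'][H]$. The remaining forcing $\P_{(\kappa,\lambda)}$ is ${\leq}\kappa$-distributive, so by Lemma \ref{transfer} the embedding lifts to $V[G]$, inside $V[G]$. The target includes $V[G]_\lambda$, so $\kappa$ is superstrong in $V[G]$. This completes the proof of Theorem \ref{mainembeddings}.\qed

\section{Reflecting Cardinals}\label{sectionreflecting}

\begin{theorem}\label{mainreflecting}
For each $n\geq1$ there is a class forcing extension in which every $\Sigma_n$-reflecting cardinal of $V$ is still $\Sigma_n$-reflecting, and no cardinal is $\Sigma_{n+1}$-reflecting.
\end{theorem}

This answers Question \ref{qreflecting}. Fix $n$; throughout, $C^{(n)}$ is computed in $V$. The plan is to code a class $A:\ORD\to2$ by collapsing cardinals. On $C^{(n)}$, the class $A$ will mark a club that contains no inaccessible cardinal. In the gaps of $C^{(n)}$, it will be generic for $\Sigma_n$ formulas. The use of genericity for formulas of bounded complexity goes back to Feferman's forcing in arithmetic \cite{Feferman}.

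\subsection{The Forcing}

For a $\beth$-fixed point $\alpha$, let $\alpha^*=(2^\alpha)^+$ and $\alpha^{**}=(2^\alpha)^{++}$, both computed in $V$. Let $s$ be a function into $2$ whose domain is a nonzero ordinal or $\ORD$. Let $\R_s$ be the Easton support iteration of length $\dom(s)$ that adds a Cohen real at stage $0$, forces with $\Col(\alpha^*,\alpha^{**})$ at each $\beth$-fixed point $\alpha$ with $s(\alpha)=1$, and is trivial elsewhere. If $s\subseteq t$, regard $\R_s$ as a subset of $\R_t$, so that $\R_s$-names are $\R_t$-names.

\begin{lemma}\label{coding}
Let $G$ be generic for $\R_s$.
\begin{enumerate}
\item If $\alpha\leq\dom(s)$ is a $\beth$-fixed point of $V$, then $V[G]_\alpha=V[G_\alpha]_\alpha$.
\item If $\alpha<\dom(s)$ is a $\beth$-fixed point of $V$, then $\alpha^{**}$ is collapsed if and only if $s(\alpha)=1$.
\item If $\kappa\leq\dom(s)$ is inaccessible in $V$, then it remains so. Each element of $V[G]_\kappa$ has an $\R_{s\restrict\alpha}$-name in $V_\kappa$ for some $\alpha<\kappa$.
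\end{enumerate}
\end{lemma}

\begin{proof}
For a $\beth$-fixed point $\alpha$, the forcing before stage $\alpha$ has size at most $2^\alpha$, and the forcing from stage $\alpha$ on is ${\leq}2^\alpha$-closed. If $\alpha$ is not a limit of $\beth$-fixed points, then the forcing before $\alpha$ has size less than $\alpha$. In that case $\alpha$ remains a $\beth$-fixed point and (1) follows. The limit case of (1) follows by taking unions.

If $s(\alpha)=0$, then the forcing before the next $\beth$-fixed point $\alpha'$ has size at most $2^\alpha$, and the rest is ${\leq}\alpha'$-closed. This gives (2). For (3), factor the iteration at $\beth$-fixed points cofinal in $\kappa$.
\end{proof}

\subsection{A Forcing Relation}

Consider pairs $(s,p)$, where $s$ is a set function as above and $p\in\R_s$. Order them by letting $(t,q)\leq(s,p)$ if $t\supseteq s$ and $q\leq p$ in $\R_t$. For formulas in the normal form of Section \ref{sectioncomplexity} and $\R_s$-names $\vec\tau$, define $\Vdash^*$ as follows.
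\begin{enumerate}
\item $(s,p)\Vdash^*\exists\theta\,(V_\theta\models\psi(\vec\tau))$ if there are a $\beth$-fixed point $\alpha\leq\dom(s)$ and a $\theta<\alpha$ such that $p$ forces in $\R_s$ that $V[\dot G]_\theta\models\psi(\vec\tau)$.
\item $(s,p)\Vdash^*\neg\chi(\vec\tau)$ if no $(t,q)\leq(s,p)$ has $(t,q)\Vdash^*\chi(\vec\tau)$.
\item $(s,p)\Vdash^*\exists y\,\chi(y,\vec\tau)$ if $(s,p)\Vdash^*\chi(\sigma,\vec\tau)$ for some $\R_s$-name $\sigma$.
\end{enumerate}
This relation passes to stronger pairs; for clause (1), use Lemma \ref{coding}(1). A pair \emph{decides} $\chi(\vec\tau)$ if it forces either $\chi(\vec\tau)$ or $\neg\chi(\vec\tau)$ in this sense.

The class of pairs, their order, the notion of an $\R_s$-name and clause (1) are all $\Delta_2$. By induction, for $k\geq2$, the relation $\Vdash^*$ is $\Sigma_k$ on $\Sigma_k$ formulas and $\Pi_k$ on $\Pi_k$ formulas, uniformly in the formula. So if $\kappa$ is $\Sigma_n$-reflecting and $2\leq k\leq n$, then $V_\kappa$ computes $\Vdash^*$ correctly on $\Sigma_k$ and $\Pi_k$ formulas.

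\subsection{Proof of Theorem \ref{mainreflecting}}

\subsubsection*{Building the class $A$}

Begin with two standard class forcings that add no sets and preserve $\ZFC$ in the expanded language. The first adds a well-ordering of $V$ that lists sets in order of rank. The second adds, by closed initial segments, a club class containing no inaccessible cardinal. Let $E$ be the intersection of this club with $C^{(n)}$.

A \emph{task} is a triple $(\chi,\vec\tau,p)$, where $\chi$ is a $\Sigma_k$ formula with $2\leq k\leq n$. If $n=1$ there are no tasks. Otherwise, use the well-ordering and G\"odel pairing to list the tasks as $\langle r_\xi\mid\xi\in\ORD\rangle$. Do this so that each task appears unboundedly often, and so that for inaccessible $\kappa$, each task in $V_\kappa$ appears unboundedly often below $\kappa$.

Let $\langle c_\xi\mid\xi\in\ORD\rangle$ be the increasing enumeration of $C^{(n)}$. Define $A:\ORD\to2$ by recursion. Let $A$ be $0$ below $c_0$, and let
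$$A(c_\xi)=1\quad\text{if and only if}\quad c_\xi\in E.$$
Suppose that $s=A\restrict(c_\xi+1)$ has been defined. Say that $\xi$ is \emph{active} if $r_\xi=(\chi,\vec\tau,p)$ lies in $V_{c_\xi}$, $p\in\R_s$, and $\vec\tau$ consists of $\R_s$-names.

Suppose that $\xi$ is active and that some $(t,q)\leq(s,p)$ has $(t,q)\Vdash^*\chi(\vec\tau)$. The existence of such a pair is a $\Sigma_n$ statement about elements of $V_{c_{\xi+1}}$, so there is such a pair in $V_{c_{\xi+1}}$. Take the least one, and let $A\restrict c_{\xi+1}$ be $t$ followed by zeros. In every other case, let $A\restrict c_{\xi+1}$ be $s$ followed by zeros. Observe that if $\xi$ is active and there is no such pair, then $(s,p)\Vdash^*\neg\chi(\vec\tau)$.

Let $G$ be generic for $\R_A$ over $V$ with these classes. The tails of the iteration are increasingly closed, so $V[G]\models\ZFC$.

\subsubsection*{Preserving the $\Sigma_n$-reflecting cardinals}

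Let $\kappa$ be $\Sigma_n$-reflecting in $V$. It remains inaccessible, which suffices if $n=1$. Assume $n\geq2$. Since $\kappa$ is inaccessible and $V_\kappa\prec_{\Sigma_n}V$, the set $C^{(n)}\cap\kappa$ is club in $\kappa$. Thus $c_\kappa=\kappa$.

Let $N$ be either $V$ or $V_\kappa$, and let $N^*$ be $V[G]$ or $V[G]_\kappa$ accordingly. Put
$$F_N=\{(A\restrict\beta,p)\in N\mid p\in G\cap\R_{A\restrict\beta}\}.$$
This collection is directed. A \emph{name for $N$} is an $\R_{A\restrict\beta}$-name in $N$, for some $\beta\in N$. By Lemma \ref{coding}(3), the values of these names are exactly the elements of $N^*$.

\begin{lemma}\label{truth}
Let $\chi$ be $\Sigma_k$ or $\Pi_k$, where $2\leq k\leq n$, and let $\vec\tau$ be names for $N$. Then $N^*\models\chi(\vec\tau^{\,G})$ if and only if $(s,p)\Vdash^*\chi(\vec\tau)$ for some $(s,p)\in F_N$.
\end{lemma}

\begin{proof}
First, if $\chi$ is $\Sigma_k$, then some member of $F_N$ decides $\chi(\vec\tau)$. To see this, let $p$ be any condition in $\R_A$ if $N=V$, or in $\R_{A\restrict\kappa}$ if $N=V_\kappa$. The support of $p$ is bounded in $N$, so the task $(\chi,\vec\tau,p)$ equals $r_\xi$ for some active $\xi\in N$. By construction, there are $\beta\in N$ and $q\leq p$ such that $(A\restrict\beta,q)$ decides $\chi(\vec\tau)$. Such conditions $q$ are therefore dense, and one of them lies in $G$.

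Now argue by induction on $\chi$, computing $\Vdash^*$ in $N$. The $\Sigma_2$ case is the ordinary truth lemma together with Lemma \ref{coding}(1).

Consider $\neg\chi$. If it is true in $N^*$, then by induction no member of $F_N$ forces $\chi$, so a member that decides $\chi$ forces $\neg\chi$. Conversely, if a member of $F_N$ forces $\neg\chi$, then by directedness no member forces $\chi$, so $\chi$ is false in $N^*$.

The existential case holds because every element of $N^*$ is the value of a name for $N$.
\end{proof}

Suppose that a $\Sigma_n$ or $\Pi_n$ statement holds in $V[G]_\kappa$. By Lemma \ref{truth} for $V_\kappa$, it is forced by a member of $F_{V_\kappa}$. Since $F_{V_\kappa}\subseteq F_V$, Lemma \ref{truth} for $V$ shows that it holds in $V[G]$. Hence $\kappa$ is $\Sigma_n$-reflecting in $V[G]$.

\subsubsection*{Verifying that no cardinal is $\Sigma_{n+1}$-reflecting}

By Lemma \ref{coding}(2), in $V[G]$ we have
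$$\alpha\in E\quad\text{if and only if}\quad\alpha\in C^{(n)}\text{ and }\alpha^{**}\text{ is not a cardinal}.$$
By Lemma \ref{ground}, the second conjunct is $\Sigma_2$ in the parameter $r=P(\omega_1)^V$. The first conjunct is $\Pi_n$ in $r$ if $n\geq2$. If $n=1$, it says that $\alpha$ is a $\beth$-fixed point of $V$, which is $\Sigma_2$ in $r$. So $E$ is $\Sigma_{n+1}$-definable in $V[G]$ from $r$.

Suppose that $\kappa$ is $\Sigma_{n+1}$-reflecting in $V[G]$. For each $\beta<\kappa$, the statement that $E$ has an element above $\beta$ is a true $\Sigma_{n+1}$ statement with parameters in $V[G]_\kappa$. So it has a witness below $\kappa$. Thus $E$ is unbounded in $\kappa$, and $\kappa\in E$. But $\kappa$ is inaccessible in $V$, which contradicts the choice of $E$. This completes the proof of Theorem \ref{mainreflecting}.\qed

\subsection{The Need for Class Forcing}

\begin{proposition}
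Suppose that $V=L$, $n\geq3$ and $\kappa$ is $\Sigma_{n+1}$-reflecting. If $\kappa$ is $\Sigma_n$-reflecting in a set forcing extension $L[G]$, then it is $\Sigma_{n+1}$-reflecting there.
\end{proposition}

\begin{proof}
The model $L[G]$ satisfies the $\Sigma_3$ statement that there are a poset $\Q\in L$ and an $L$-generic $g\subseteq\Q$ such that every set lies in $L[g]$. So there are such $\Q$ and $g$ of rank below $\kappa$. Then $L[G]=L[g]$ and $L[G]_\kappa=L_\kappa[g]$. The forcing relation of $\Q$ is $\Sigma_{n+1}$ on $\Sigma_{n+1}$ formulas, so $L_\kappa$ and $L$ agree on it. Hence $L_\kappa[g]\prec_{\Sigma_{n+1}}L[g]$.
\end{proof}

Theorem \ref{mainembeddings} cuts the extendibility hierarchy at the same level everywhere. This leaves the following question.

\begin{question}
For which class functions $d$ into $\omega\setminus\{0\}$ is there a forcing extension in which each $\kappa$ that is $d(\kappa)$-extendible in $V$ remains so, but is not $(d(\kappa)+1)$-extendible?
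\end{question}

\begin{thebibliography}{99}

\bibitem{Bagaria} J.~Bagaria, \emph{$C^{(n)}$-cardinals}, Arch. Math. Logic 51 (2012).

\bibitem{BHTU} J.~Bagaria, J.~D. Hamkins, K.~Tsaprounis and T.~Usuba, \emph{Superstrong and other large cardinals are never Laver indestructible}, Arch. Math. Logic 55 (2016).

\bibitem{BagariaPoveda} J.~Bagaria and A.~Poveda, \emph{More on the preservation of large cardinals under class forcing}, J. Symbolic Logic 88 (2023).

\bibitem{BrookeTaylorFriedman} A.~D. Brooke-Taylor and S.-D. Friedman, \emph{Large cardinals and gap-1 morasses}, Ann. Pure Appl. Logic 159 (2009).

\bibitem{Carmody} E.~Carmody, \emph{Force to change large cardinal strength}, Ph.D. thesis, 2015, arXiv:1506.03432.

\bibitem{CarmodyMitchell} E.~Carmody, \emph{Mitchell rank for supercompactness}, 2026, arXiv:2602.08852.

\bibitem{Cody} B.~Cody, \emph{Some results on large cardinals and the continuum function}, Ph.D. thesis, 2012, arXiv:1209.1136.

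\bibitem{Cummings} J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in Handbook of Set Theory, Springer, 2010.

\bibitem{DobrinenFriedman} N.~Dobrinen and S.-D. Friedman, \emph{Homogeneous iteration and measure one covering relative to HOD}, Arch. Math. Logic 47 (2008).

\bibitem{Feferman} S.~Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965).

\bibitem{Friedman} S.-D. Friedman, \emph{Large cardinals and $L$-like universes}, in Set Theory: Recent Trends and Applications, Quaderni di Matematica 17.

\bibitem{HamkinsFragile} J.~D. Hamkins, \emph{Fragile measurability}, J. Symbolic Logic 59 (1994).

\bibitem{HamkinsApprox} J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{Kanamori} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

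\bibitem{Laver} R.~Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic 149 (2007).

\bibitem{Reitz} J.~Reitz, \emph{The ground axiom}, J. Symbolic Logic 72 (2007).

\bibitem{Tsaprounis} K.~Tsaprounis, \emph{On extendible cardinals and the GCH}, Arch. Math. Logic 52 (2013).

\end{thebibliography}

\end{document}
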